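\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\ka}{\kappa}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P^1}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Algebraic Reductions]{Algebraic Reductions of the Dispersionless Harry Dym Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all hydrodynamic reductions of the dispersionless Harry Dym hierarchy, with at least two components, whose characteristic speeds are algebraic functions of the Riemann invariants. No symmetry is assumed. Algebraic dependence on a single Riemann invariant already forces a rational Lax function, and the same holds for the Benney chain. Exactly two reductions have rational speeds. We also find and count all solutions of Chang's algebraic equations for translation-invariant homogeneous reductions.
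\end{abstract}

\maketitle

\section{Introduction}

Hydrodynamic reductions turn a dispersionless hierarchy into finite semi-Hamiltonian systems, which the generalized hodograph method then solves \cite{ts}. They are governed by the Gibbons--Tsarev system \cite{gt,gt1}, whose general solution contains arbitrary functions. Many special solutions are known. They come from rational Lax functions and Hurwitz spaces \cite{du,kk,kr,za}, from Schwarz--Christoffel maps \cite{cr,gt1,yg}, and from waterbag models and their extensions \cite{pa}. The symmetry-invariant solutions with two components are classified in \cite{lm}, and non-diagonalizable reductions are examined in \cite{al}. For the dispersionless Harry Dym (dDym) hierarchy, see \cite{ch,ma,pa1}. Chang \cite{ch} showed that translation invariance and homogeneity reduce its compatibility conditions to $2N$ algebraic equations. He solved these with Laurent polynomials and asked whether there are other solutions. Here we answer that question, and we solve the wider problem of finding all algebraic solutions of the compatibility conditions, with neither constraint imposed.

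We first recall the setting. The dDym hierarchy consists of the flows
\[
\frac{\pa\la}{\pa t_n}=\{\la,(\la^n)_{\ge2}\},\qquad
\la(p)=A_{-1}p+A_0+A_1p^{-1}+\cdots,
\]
where $\{f,g\}=f_xg_p-f_pg_x$. In an $N$-component reduction the moments $A_n$ are functions of Riemann invariants $\la_1,\dots,\la_N$, which satisfy
\[
\frac{\pa\la_i}{\pa t_2}=V_i\frac{\pa\la_i}{\pa x},\qquad V_i=2A_{-1}^2q_i .
\]
Put $\pa_i=\pa/\pa\la_i$, $a=\log A_{-1}$ and $a_i=\pa_ia$. The compatibility conditions of \cite{ch} are
\begin{equation}\label{GT}
\pa_iq_j=\frac{a_iq_j^2}{q_i-q_j},\qquad
\pa_ia_j=\frac{2a_ia_jq_iq_j}{(q_i-q_j)^2},\qquad i\ne j .
\end{equation}
They say that the vector fields
\begin{equation}\label{L}
L_i=\pa_i+\frac{a_ip^2}{q_i-p}\,\pa_p
\end{equation}
commute. The moments are found from $L_i\la(p)=0$, that is,
\begin{equation}\label{mom}
q_i\pa_iA_n=\pa_iA_{n+1}+(n+1)a_iA_{n+1},\qquad n\ge-1 .
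\end{equation}

By a \emph{reduction} we mean a holomorphic solution of \eqref{GT} on a polydisc $U\subset\C^N$, with all $a_i\ne0$ and with the $q_i$ nonzero and distinct. All statements are local, so $U$ may be replaced by any smaller polydisc. Each $\la_i$ may be replaced by a function of itself. A function is \emph{algebraic in $\la_1$} if it is an algebraic function of $\la_1$ for each fixed value of the other variables. A \emph{rational Lax function} is a nonconstant rational function $f$ of $p$, with coefficients holomorphic on $U$, such that $L_if=0$ for all $i$.

\begin{theorem}\label{main}
For a reduction with $N\ge2$ the following are equivalent.
\begin{itemize}
\item[(a)] For some choice of $\la_1$, the speeds $V_1,V_2$ are algebraic in $\la_1$.
\item[(b)] For some choice of $\la_1$, the functions $q_1,q_2$ are algebraic in $\la_1$.
\item[(c)] On every $\la_1$-line, $A_0$ and $A_1$ are algebraic functions of $A_{-1}$.
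\item[(d)] There is a rational Lax function.
\item[(e)] For some choice of the Riemann invariants, all the $q_i$, $V_i$ and $A_n$ are algebraic functions of $(\la_1,\dots,\la_N)$.
\end{itemize}
These reductions are obtained by moving $N$ simple critical values of an arbitrary rational function and freezing the others, as in Proposition \ref{hur}.
\end{theorem}

That rational functions give reductions is well known \cite{du,gt1,kk,kr,ma}. The content of the theorem is the converse, which to our knowledge is new for the Benney chain as well. The condition $N\ge2$ is needed. For $N=1$, the reduction $A_{-1}=\la_1$, $q_1=1/\la_1$ satisfies (a) and (b), but it has $A_0=\log\la_1$.

The proof shows that an algebraic reduction must have points where two critical values collide, and that these collisions force the leaves of the foliation \eqref{L} to be algebraic. The second step uses the count of vanishing orders that goes back to Siegel and Andreotti \cite{an}, in the way it was applied to foliations by Bost \cite{bo} and by Bogomolov and McQuillan \cite{bm}.

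Section 2 describes the reductions with a rational Lax function. Section 3 classifies the singularities of algebraic two-component reductions. In Section 4 we prove Theorem \ref{main} and its Benney analogue, and we find the reductions with rational speeds. Section 5 solves Chang's algebraic equations. The last section lists some remaining problems.

\section{Rational Lax functions}

In this section we describe the reductions in (d) and give a criterion for recognizing them.

\begin{proposition}\label{hur}
Let $f$ be a holomorphic family of rational functions over $U$ with constant ramification pattern, including the local degrees at $0$ and $\infty$. It is a Lax function of a reduction if and only if the following hold.
\begin{itemize}
\item[(i)] It has simple critical points $q_1,\dots,q_N\in\C^*$ such that $R_i=f(q_i)$ depends only on $\la_i$, and $dR_i\ne0$.
\item[(ii)] Its other critical values, the values $f(0)$ and $f(\infty)$, and the leading nonconstant term of its expansion at $p=0$ are independent of $\la_1,\dots,\la_N$.
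\end{itemize}
In this case all $q_i$ and $A_n$ are algebraic functions of $R_1,\dots,R_N$.
\end{proposition}

\begin{proof}
Suppose that $L_if=0$. The derivative $df(\pa_i)$ is a holomorphic section of $f^*T\PP$, so the pole $q_i$ of $L_i$ is a critical point of $f$. After a constant M\"obius transformation we have $f=R_i+c(p-q_i)^k+\cdots$ with $c\ne0$ and $k\ge2$. In the equation
\[
\pa_if=\frac{a_ip^2f_p}{p-q_i}
\]
the right side has order exactly $k-2$ at $q_i$, and the left side is $\pa_iR_i+O((p-q_i)^{k-1})$. Hence $k=2$ and $\pa_iR_i\ne0$. At every other critical point $df(\pa_i)=0$, so its critical value does not depend on $\la_i$. The rest of (ii) holds because the field $p^2(q_i-p)^{-1}\pa_p$ vanishes at $\infty$ and has a double zero at $0$.

Conversely, (i) and (ii) imply that $\pa_if/f_p$ has a simple pole at $q_i$ and no other finite pole, and that it is $O(p^2)$ at $0$ and $O(p)$ at $\infty$. It therefore equals $a_ip^2/(p-q_i)$ for some $a_i\ne0$. The commutator $[L_i,L_j]$ is a multiple of $\pa_p$ and kills $f$, so it is zero. This gives \eqref{GT}.

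The rational functions with the given pattern, the given constants (ii) and marked points $q_i$ form an algebraic variety. The map $(R_1,\dots,R_N)$ has finite fibres on it. Indeed, there are finitely many coverings of given degree with given branch values, and (ii) leaves finitely many choices of the coordinate $p$ on each. So the $q_i$ and the coefficients of $f$ are algebraic in the $R_i$. Finally, expand $f$ at $\infty$ in powers of $\la(p)$. The coefficients are killed by all $L_i$, so they are constants. Solving for $\la(p)$ expresses each $A_n$ algebraically through the coefficients of $f$.
\end{proof}

By Riemann's existence theorem, any rational function with $N$ chosen simple critical points in $\C^*$ belongs to such a family.

Now take an arbitrary reduction. Near $p=q_1$ the form
\[
(p-q_1)\Big(dp-\sum_i\frac{a_ip^2}{q_i-p}\,d\la_i\Big)
\]
is holomorphic and integrable, and on $p=q_1$ it is a nonzero multiple of $d\la_1$. So the $L_i$ have a local first integral $\La_1=\la_1+c(p-q_1)^2+\cdots$ with $c\ne0$. At each point of $U$, let $\sigma$ be the nontrivial germ of involution at $q_1$ that preserves $\La_1$. Let $U_d$ be the set of points of $U$ at which $\sigma$ preserves a nonconstant rational function of degree at most $d$.

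\begin{lemma}\label{inv}
The set $U_d$ is analytic. If $U_d=U$, there is a rational Lax function of degree at most $d$.
\end{lemma}

\begin{proof}
The condition $P(\sigma p)Q(p)=P(p)Q(\sigma p)$ on a pencil $\langle P,Q\rangle$ of polynomials of degree at most $d$ defines an analytic subset of $U\times\mathrm{Gr}(2,d+1)$. Its projection $U_d$ is analytic by the proper mapping theorem.

Take the least $d$ with $U_d=U$. Then $d\ge2$, since $\sigma$ is not the identity. Outside $U_{d-1}$, L\"uroth's theorem shows that the invariant rational functions form a field $\C(f)$ with $\deg f=d$. The pencil is then unique, so on a smaller $U$ we can choose $f$ holomorphically.

Near $q_1$ the function $f$ is a meromorphic function of $\La_1,\la_1,\dots,\la_N$, and hence so is $L_if$. Thus $L_if$ is rational and $\sigma$-invariant, and $L_if=r_i(f)$ with $r_i$ rational. The section $df(L_i)$ of $f^*T\PP$ has at most one simple pole. A pole of the field $r_i\pa_f$ would give it at least $d$ poles, counted with multiplicity. So $r_i\pa_f$ is holomorphic on $\PP$. The commuting fields $\pa_i+r_i\pa_f$ therefore act by M\"obius transformations, and a M\"obius transform of $f$, with coefficients holomorphic on $U$, is killed by every $L_i$.
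\end{proof}

\section{Singularities of two-component reductions}

In this section $N=2$, and we write $t=\la_1$, $s=\la_2$. To treat (a) and (b) together, fix $\nu\in\{0,2\}$ and put $v=A_{-1}^\nu p$, $v_i=A_{-1}^\nu q_i$. Thus $v_i$ is $q_i$ or $V_i/2$. In the coordinate $v$,
\[
L_i=\pa_i+a_iK(v,v_i)\pa_v,\qquad K(v,v')=\nu v+\frac{v^2}{v'-v},
\]
and \eqref{GT} becomes
\begin{equation}\label{GTv}
\pa_iv_j=a_iK(v_j,v_i),\qquad \pa_ia_j=\frac{2a_1a_2v_1v_2}{(v_1-v_2)^2},\qquad i\ne j .
\end{equation}

\subsection*{Completions}
A \emph{completion} of the reduction is a connected complex surface $B\supset U$ with two properties. First, $s$ extends to a proper submersion of $B$ onto the disc $\Delta=s(U)$. Second, $v_1,v_2$ and the forms
\[
\theta_1=a_1\,dt,\qquad\theta_2=a_2\,ds
\]
extend meromorphically to $B$. The fibres $B_s$ are then compact connected Riemann surfaces. To \emph{shrink} $\Delta$ is to replace it by a smaller disc, not necessarily concentric.

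Completions are built as follows. Let $(u,s)$ be coordinates on $U$, and let $g$ be algebraic in $u$. For some $n$ the monomials $u^jg^k$ with $j,k\le n$ are linearly dependent for uncountably many $s$. The maximal minors formed from their Taylor coefficients in $u$ then vanish identically in $s$. So $g$ satisfies a polynomial equation in $u$ and $g$ with coefficients meromorphic in $s$. Finitely many such functions therefore become meromorphic on one connected normal finite covering of $\PP\times\Delta$. Shrink $\Delta$ until the branch locus consists of disjoint graphs. The covering is then smooth, and $s$ is a proper submersion on it.

\subsection*{A normal form}
The vertical part of $L_2$ is a cubic polynomial field in the coordinate $1/(v-v_2)$. An affine change of this coordinate makes the cubic coefficient $1/2$ and removes the quadratic term. The change involves only $v_2$, $\pa_sv_2$, $a_2$ and one square root, and we replace $B$ by the corresponding double covering if necessary. Call the new coordinate $w$. The vertical part of $L_1$ is then a simple fraction plus a quadratic polynomial. The coefficients of $w^4,w^3,w^2$ in $[L_1,L_2]=0$ show in turn that this polynomial vanishes. Hence
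\begin{equation}\label{nf}
L_1=\pa_t+\frac{\rho}{y-w}\pa_w,\qquad
L_2=\pa_s+\Big(\frac{w^3}2+\beta w+\gamma\Big)\pa_w ,\qquad\rho\not\equiv0 .
\end{equation}
The remaining terms of the commutator give
\begin{equation}\label{sys}
y_s=\frac{y^3}2+\beta y+\gamma,\quad
\frac{\rho_s}{\rho}=3y^2+2\beta,\quad
\beta_t=2\rho,\quad
\gamma_t=\frac54\,y\beta_t .
\end{equation}
The functions $y,\beta,\gamma$ and the form $\rho\,dt$ are meromorphic on $B$. The points $v_1$ and $v_2$ are now $w=y$ and $w=\infty$.

In the coordinate $z=1/w$, the fields \eqref{nf} span the kernel of
\[
2z\,dz+(1+2\beta z^2+2\gamma z^3)\,ds-\frac{2z^4}{1-yz}\,\rho\,dt .
\]
So wherever $y,\beta,\gamma,\rho\,dt$ are holomorphic, there is a unique first integral near $z=0$ of the form
\begin{equation}\label{La}
\La=s+z^2+O(z^3).
\end{equation}

After shrinking $\Delta$, all degenerations take place on finitely many disjoint sections of $B\to\Delta$, which we call \emph{exceptional curves}. Away from them, all the coefficients above are holomorphic, $\theta_1\wedge\theta_2\ne0$, the $v_i$ are nonzero and distinct, and the change $v\mapsto w$ is nondegenerate. We may also assume that the foliation $\theta_1=0$ is nonsingular near each exceptional curve $E$, and that $E$ is either a leaf or transverse to the leaves.

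Near $E$ we let $t$ denote a local first integral of this foliation with $dt\ne0$. Equations \eqref{sys} hold for any such choice. In the transverse case we choose $t$ so that $t=s$ on $E$, and we put $\tau=s-t$. Shrinking $\Delta$ again, we have $\tau=\zeta^e$, where $(\zeta,s)$ are local coordinates. Meromorphic functions near $E$ are then Puiseux series in $\tau$ with coefficients depending on $s$.

\begin{lemma}\label{bal}
Let $E$ be an exceptional curve. Either $y,\beta,\gamma,\rho\,dt$ are holomorphic along $E$, or $E$ is transverse and, up to terms of higher order,
\[
y=y_0\tau^{-1/2},\qquad\beta=\beta_0\tau^{-1},\qquad\gamma=\tfrac56y_0\beta_0\tau^{-3/2},
\]
where
\[
\mathrm{(I)}\quad y_0=0,\ \beta_0=-1,\qquad\text{or}\qquad
\mathrm{(II)}\quad y_0^2=-\tfrac{16}{27},\ \beta_0=-\tfrac19 .
\]
\end{lemma}

\begin{proof}
Suppose first that $E=\{t=0\}$ is a leaf. Then $\pa_s$ does not lower the order along $E$, so $3y^2+2\beta=\rho_s/\rho$ has no pole. If $y$ had a pole, we would get $\beta\sim-\frac32y^2$, and then $\gamma\sim y^3$ from the first equation of \eqref{sys}. The last equation would give $3y^2y_t\sim-\frac{15}4y^2y_t$, which is false. So $y$ is holomorphic, and then so are $\beta$, $\gamma$ and $\rho$.

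Now let $E$ be transverse. Normalize orders by $\ord\tau=1$. On leading terms $\pa_s$ acts as $\pa_\tau$ and $\pa_t$ as $-\pa_\tau$. Put
\[
k=\max\big(-\ord y,\,-\tfrac12\ord\beta,\,-\tfrac13\ord\gamma\big),\qquad j=\ord\rho .
\]
Then $\rho_s/\rho=j/\tau$ up to terms of order greater than $-1$. If $k\le0$, the second equation gives $j=0$, and we are in the holomorphic case.

Let $k>0$, and let $y_0,\beta_0,\gamma_0$ be the coefficients of $\tau^{-k},\tau^{-2k},\tau^{-3k}$ in $y,\beta,\gamma$. They are not all zero. The last equation gives $\gamma_0=\frac56y_0\beta_0$.

If $k<1/2$, the first equation gives $y_0=0$. The second gives $j=0$, and then the third gives $\beta_0=0$. This is impossible. If $k>1/2$, the first two equations give
\[
\tfrac12y_0^3+\tfrac{11}6\beta_0y_0=0,\qquad 3y_0^2+2\beta_0=0,
\]
and again $y_0=\beta_0=0$. Hence $k=1/2$, and
\[
-\tfrac12y_0=\tfrac12y_0^3+\tfrac{11}6\beta_0y_0,\qquad j=3y_0^2+2\beta_0 .
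\]
If $\beta_0=0$, then $y_0^2=-1$ and $j=-3$, whereas $\beta_t=2\rho$ requires $j\ge-2$. So $\beta_0\ne0$ and $j=-2$. The two equations now have exactly the solutions (I) and (II).
\end{proof}

\subsection*{Collisions}
We call the curves of types (I) and (II) \emph{collision curves}. We shall identify them with a nodal degeneration and with the merging of the critical points of a cubic. The models are the following maps from $Y=\C^3$, with coordinates $(\La,\xi,h)$, to the $(\alpha,b)$-plane:
\begin{equation}\label{model}
\begin{aligned}
\mathrm{(I)}&\quad\alpha=\xi^2-h^2,& b&=\La-2\xi,&\ell&=1;\\
\mathrm{(II)}&\quad\alpha=\xi^2-h,& b&=\La-\xi^3+3\alpha\xi,&\ell&=3 .
\end{aligned}
\end{equation}
On a fibre with $\alpha\ne0$, the function $\La$ has degree $2$ in case (I) and degree $3$ in case (II). It has two simple critical points, given by $h=0$, with values $b\pm2\alpha^{\ell/2}$.

Replacing $\zeta$ by a root, we assume that $6$ divides $e$, and we put $n=e/\ell$. Near a collision curve define
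\[
b=\tfrac12(s+t),\qquad\alpha=16^{-1/\ell}\zeta^{2n}.
\]
The critical values in the model are then $s$ and $t$.

\begin{lemma}\label{loc}
After shrinking $\Delta$, the following holds for every collision curve and every $s_0\in\Delta$. There is $\ep>0$ such that, for $(\zeta,b)$ near $(0,s_0)$ with $\zeta\ne0$:
\begin{itemize}
\item[(i)] The integral \eqref{La} extends to a domain $\Om$ of the sphere containing $v_1$ and $v_2$. There is an isomorphism $\Psi$, holomorphic in $(\zeta,b)$ and preserving $\La$, from $\Om$ onto the part $|\La-s_0|<\ep$ of the fibre of $Y$ over $(\alpha,b)$.
\item[(ii)] The function $v\circ\Psi^{-1}$, the moments $A_{-1},A_0$ and the unordered pair $\{(v_1,\theta_1),(v_2,\theta_2)\}$ depend on $\zeta$ only through $\alpha$.
\item[(iii)] The function $v\circ\Psi^{-1}$ is meromorphic near $(s_0,0,0)\in Y$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: rescaling.} Put $W=\tau^{1/2}w$. In the coordinates $(\tau,s,W)$,
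\[
-\tau L_1=\tau\pa_\tau+\chi\pa_W,\qquad L_1+L_2=\pa_s+\tau^{-1}\psi\,\pa_W,
\]
where
\[
\chi=\frac W2+\frac{\tau^2\rho}{W-\tau^{1/2}y},\qquad
\psi=\frac{W^3}2+\tau\beta W+\tau^{3/2}\gamma-\frac{\tau^2\rho}{W-\tau^{1/2}y}.
\]
By Lemma \ref{bal} the coefficients are holomorphic in $(\zeta,s)$, and $\tau^2\rho=\beta_0/2$ at $\zeta=0$. Substituting the leading coefficients, we find that $\chi=-F/F'$ and $\psi=-1/F'$ at $\zeta=0$, where
\[
\mathrm{(I)}\quad F=\frac1{W^2-1},\qquad\qquad
\mathrm{(II)}\quad F=\frac{W-3y_0/4}{(W-y_0/4)^3}.
\]
The poles of $F$ have order $\ell$. Away from them its critical points are $y_0$ and $\infty$, both simple.

Let $\mathcal C$ be the $W$-sphere with small discs about the poles of $F$ removed. The foliation is defined by
\[
\omega=ds-\frac{\tau\,dW-\chi\,d\tau}{\psi}.
\]
For small $\zeta$ this form is holomorphic on $\mathcal C$, and it equals $ds$ at $\zeta=0$. So it has a unique first integral equal to $s$ on $\zeta=0$, namely
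\begin{equation}\label{inner}
\La=s+\tau\big(F(W)+O(\zeta)\big).
\end{equation}
The restrictions of $\omega$ to $w=\infty$ and $w=y$ are $ds$ and $dt$. Hence \eqref{inner} extends \eqref{La}, and its values at the critical points $v_2$ and $v_1$ are $s$ and $t$. By \eqref{inner} it has no other critical points in $\mathcal C$.

\emph{Step 2: the poles of $F$.} Fix a pole of $F$. At this point of $\zeta=0$, the field $X=\zeta\pa_\zeta+e\chi\pa_W$ vanishes and has eigenvalues $1$ and $n\ge2$. By the Poincar\'e--Dulac theorem there is a local coordinate $Z$, replacing $W$ and holomorphic in $s$, such that
\[
XZ=nZ+c(s)\zeta^n .
\]
Explicitly, one solves this equation by a polynomial $Z_0$ up to a remainder $R$ of order $n+1$, and subtracts from $Z_0$ the convergent integral $\int_{-\infty}^0\exp(-nr)\,R\circ\exp(rX)\,dr$.

For $Z$ in a fixed annulus, expand \eqref{inner} as
\[
\La-s=\sum_{j\ge e}\sum_{k\in\mathbb Z}c_{jk}(s)\zeta^jZ^k .
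\]
The equation $X\La=0$ reads
\[
(j+nk)c_{jk}+(k+1)\,c\,c_{j-n,k+1}=0 .
\]
For $j=e$ it leaves only $c_{e,-\ell}$, which is nonzero by \eqref{inner}. For $(j,k)=(e+n,-\ell-1)$ it then gives $c=0$. So only the terms with $j+nk=0$ occur, and
\begin{equation}\label{neck}
\La=s+G(\eta,s),\qquad\eta=\zeta^n/Z,\qquad G=c_{e,-\ell}\,\eta^\ell+\cdots .
\end{equation}
Here $G$ is holomorphic on a disc $|\eta|<\eta_0$ that does not depend on $\zeta$. This formula continues $\Lambda$ into the removed disc as far as $|\eta|=\eta_0$.

\emph{Step 3: the domain $\Om$.} Take $\ep$ small, and then take $|s-s_0|$ and $|\zeta|$ much smaller. Let $\Om$ be the set where the continued function satisfies $|\La-s_0|<\ep$. By \eqref{inner} and \eqref{neck}, it consists of $\mathcal C$ and one annulus for each pole of $F$. The function $\La$ maps it properly onto a disc with degree $\deg F$, and is simply branched over $s$ and $t$ only. A connected covering of a disc of degree $2$ or $3$ with two given simple branch points is unique up to isomorphism, and it has at most two automorphisms. This gives $\Psi$, which is single-valued after replacing $\zeta$ by its square root. Thus (i) holds.

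We may assume that $v=0$ and $v=\infty$ lie outside $\overline\Om$. Each of these sections is meromorphic in $(\zeta,s)$ and tangent to $L_1$ and $L_2$. Suppose that, for generic $s$, its limit as $\zeta\to0$ is not a pole of $F$, or that $\eta\to0$ along it. Then by \eqref{inner} or \eqref{neck}, $\La$ is holomorphic on the section and equals $s$ at $\zeta=0$. This is impossible, since $\La$ is constant on the section. So after shrinking $\Delta$, the section tends to a pole of $F$ with $|\eta|$ bounded below. It remains to decrease $\ep$.

\emph{Step 4: gluing.} Let $\zeta$ and $\zeta'$ give the same $\alpha$. Join them by a circular arc with $b$ fixed, and continue $A_{-1}$, $A_0$ and $p$ along it. Let $\Om'\subset\Om$ be the set $|\La-s_0|\le\ep/2$. Transport along the leaves over the arc preserves $\La$, and the poles of the $L_i$ stay inside $\Om'$. So the transport maps the complement of $\Om'(\zeta)$ biholomorphically onto that of $\Om'(\zeta')$.

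On $\Om\setminus\Om'$ this map agrees with $\Psi_{\zeta'}^{-1}\Psi_\zeta$. Indeed, in the model it is continuation around a closed loop in $\alpha$ with $\La$ and $b$ fixed. For these values of $\La$, the solutions $(\xi,h)$ of \eqref{model} are unbranched over a whole disc about $\alpha=0$.

The two maps therefore combine into an automorphism of the sphere. By \eqref{L} it fixes $p=0$ and $p=\infty$ and has derivative $1$ at $0$. So it is the identity in the coordinate $p$. Since $L_i(A_{-1}p+A_0)=O(1/p)$, the moments $A_{-1}$ and $A_0$ have equal values at $\zeta$ and $\zeta'$. The same then holds for $v\circ\Psi^{-1}$. It also holds for the form $dv-\sum_iK(v,v_i)\theta_i=d\La/\La_v$, whose poles and residues determine the pairs $(v_i,\theta_i)$. This proves (ii).

\emph{Step 5: extension.} Near a point of $Y$ with $\alpha=0$ and $\La\ne b$, the map $\Psi^{-1}$ takes values outside $\mathcal C$, by \eqref{inner}. So $W\circ\Psi^{-1}$ is bounded, and it extends holomorphically across $\zeta=0$. Now $v$ is a M\"obius function of $W$ with coefficients meromorphic in $(\zeta,s)$. By (ii), $v\circ\Psi^{-1}$ is therefore meromorphic on $Y$ at such a point. The remaining set $\{\alpha=0,\ \La=b\}$ has codimension two, and Levi's extension theorem gives (iii).
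\end{proof}

\section{Algebraic reductions}

In this section we pass from the local models to a global first integral. Call a meromorphic function on a completion \emph{symmetric} if near each collision curve it depends on $\zeta$ only through $\alpha$, with $b$ fixed. It is then meromorphic in $(\alpha,b)$.

\begin{proposition}\label{key}
Suppose that a two-component reduction has a completion carrying symmetric functions $m_1,m_2$ with $dm_1\wedge dm_2\not\equiv0$. Then $U_d=U$ for some $d$.
\end{proposition}

\begin{proof}
Add the poles of $m_1,m_2$ to the exceptional curves. There is at least one collision curve. Otherwise $\beta$ would be holomorphic by Lemma \ref{bal}, hence constant on each $B_s$, contrary to $\beta_t=2\rho\not\equiv0$.

Fix $c\in\Delta$, and identify $B_c$ with the curve $\{s=c,\ z=0\}$ in $B\times\PP$. Away from the collisions, this curve lies in the smooth surface $\Sigma_c=\{\La=c\}$ given by \eqref{La}, and it is cut out there by $z=0$. We claim that $v,m_1,m_2$ are algebraically dependent on $\Sigma_c$.

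At each point $P\in B_c$ we have coordinates $(\La,\xi,h)$ in which $v,m_1,m_2$ are meromorphic and the curve is $\{\La=c,\ h=0\}$. If $P$ is not a collision, we take $h=z$ and let $\xi$ be a coordinate along the fibres of $B$. If $P$ is a collision, we use Lemma \ref{loc} with $s_0=c$. In that case let $\xi_2$ be the value of $\xi$ at the critical point $v_2$, so that $\xi_2^2=\alpha$. Near that point
\begin{align*}
\mathrm{(I)}&\qquad\La-s=2(\xi-\xi_2)=\frac{h^2}{\xi}+O(h^3),\\
\mathrm{(II)}&\qquad\La-s=(\xi-\xi_2)^2(\xi+2\xi_2)=\frac{3h^2}{4\xi}+O(h^3).
\end{align*}
Comparing with \eqref{La}, we obtain
\begin{equation}\label{gain}
(h/z)^2=\mathrm{const}\cdot\xi\qquad\text{on }B_c .
\end{equation}
Since $\xi^2=\alpha$ on $B_c$, the ratio $h/z$ vanishes at $P$ to some positive, possibly fractional, order $\vartheta_P$. At all other points put $\vartheta_P=0$.

Let $\Phi$ be a polynomial of degree at most $M$ in $v,m_1,m_2$. Suppose that its restriction to $\Sigma_c$ vanishes along $B_c$ to finite order exactly $k$, and let $\varphi$ be the restriction of $\Phi/z^k$ to $B_c$. It is holomorphic at the non-exceptional points.

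At an exceptional point $P$, choose a common denominator $g$ of $v,m_1,m_2$ in the coordinates above. We may take $g\not\equiv0$ on the curve, because the three functions are holomorphic at its nearby points. On $\{\La=c\}$ the function $g^M\Phi$ is holomorphic and divisible by $h^k$. Thus $\varphi$ is $(h/z)^kg^{-M}$ times a bounded function. So $\varphi$ is meromorphic on $B_c$, and
\begin{equation}\label{est}
\ord_P\varphi\ge k\vartheta_P-MC_P .
\end{equation}
Here the integers $C_P\ge0$ do not depend on $\Phi$ or $M$, and they vanish at non-exceptional points.

Put $\vartheta=\sum\vartheta_P>0$ and $C=\sum C_P$. Summing \eqref{est} over $B_c$ gives $k\le CM/\vartheta$. Also, for each $k$, the functions satisfying \eqref{est} form a space of dimension at most $CM+1$. Filtering by $k$, we see that the restrictions to $\Sigma_c$ of the polynomials of degree at most $M$ span a space of dimension at most
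\[
(CM/\vartheta+1)(CM+1).
\]
For large $M$ this is less than $\binom{M+3}3$. So some nonzero polynomial $\Phi_c$ vanishes on $\Sigma_c$, as claimed.

Since $m_1$ and $m_2$ are independent, $\Phi_c(v,m_1,m_2)$ is not identically zero on $B\times\PP$. Hence it vanishes identically on $B_s\times\PP$ for at most countably many $s$. Choose a non-exceptional point $(t_0,s_0)\in U$ and distinct numbers $c_j\to s_0$. Let $s$ be close to $s_0$ and outside a countable set. Then the local leaves $\La=c_j$ of $L_1$ in the projective surface $B_s\times\PP$ lie on algebraic curves. They meet the line $t=t_0$ in infinitely many distinct points, by \eqref{La}. So they lie on infinitely many distinct irreducible invariant curves.

The Darboux--Jouanolou theorem \cite{gh,jo} states that a holomorphic foliation of a projective surface with infinitely many invariant algebraic curves has a nonconstant rational first integral. For all but finitely many $t$, this integral restricts to a nonconstant rational function of $v$. That function is $\sigma$-invariant, because a point near $v_1$ and its image under $\sigma$ lie on the same local leaf.

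So uncountably many lines $s=\mathrm{const}$ are contained in $\bigcup_dU_d$, apart from finitely many points on each. The sets $U_d$ are analytic. Hence one of them contains uncountably many of these lines, and it equals $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{hur} gives (d)$\Rightarrow$(e), and (e) clearly implies (a), (b) and (c).

Assume (a), (b) or (c). Fixing $\la_3,\dots,\la_N$ gives a two-component reduction with the same $\sigma$. We show that Proposition \ref{key} applies to every such slice. Then $U=\bigcup_dU_d$, so $U=U_d$ for some $d$ by Baire's theorem, and Lemma \ref{inv} gives (d).

\emph{Case (c).} Take $\nu=0$ and $u=A_{-1}$, and construct $B$ so that $A_{-1},A_0,A_1$ are meromorphic. By \eqref{mom},
\begin{gather*}
\frac{dA_{-1}}{A_{-1}}=\theta_1+\theta_2,\qquad
\frac{dA_0}{A_{-1}}=q_1\theta_1+q_2\theta_2,\\
\frac{d(A_{-1}A_1)}{A_{-1}^2}=q_1^2\theta_1+q_2^2\theta_2 .
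\end{gather*}
The function $q_1=\pa A_0/\pa u$ is meromorphic. Hence so are the forms $(q_2-q_1)\theta_2$ and $q_2(q_2-q_1)\theta_2$, and therefore $q_2,\theta_2,\theta_1$. Thus $B$ is a completion. The functions $A_{-1}$ and $A_0$ are independent, and they are symmetric by Lemma \ref{loc}.

\emph{Cases (a) and (b).} Take $\nu=2$ and $\nu=0$ respectively. Take $u=t$, and construct $B$ so that $v_1,v_2$ are meromorphic.

We first check that $K(v_2,v_1)\not\equiv0$. This is clear for $\nu=0$. For $\nu=2$ its vanishing would mean $v_2=2v_1$. By \eqref{GTv}, the functions $v_1$, $v_2$ and $a_2=\pa_sv_1/(3v_1)$ would then be independent of $t$, contrary to $\pa_1a_2\ne0$. In the same way $K(v_1,v_2)\not\equiv0$. Hence $\pa_iv_j\not\equiv0$ for $i\ne j$, and $a_i=\pa_iv_j/K(v_j,v_i)$ is meromorphic. So $B$ is a completion.

By Lemma \ref{loc}, $v_1+v_2$ and $v_1v_2$ are symmetric. Let $m$ be one of them that is not constant, and write $dm=D_1\theta_1+D_2\theta_2$. Then $D_1+D_2$ and $D_1D_2$ are symmetric too. If one of these four functions is independent of $m$, we are done.

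Otherwise $v_1,v_2,D_1,D_2$ are locally functions of $m$. Then $m_tm_s\not\equiv0$, because $\pa_iv_j\not\equiv0$. Substituting $a_1=m_t/D_1$ and $a_2=m_s/D_2$ in the second equation of \eqref{GTv} gives an equation of the form
\[
m_{ts}=H(m)\,m_tm_s .
\]
So $m$ is a function of $T(t)-S(s)$ for some $T$ and $S$. Take $S$ as the new coordinate $s$. Then $v_2$ and $a_2$, and hence $\beta$, are functions of $T(t)-s$. Let $s_*$ be the centre of $\Delta$ and put
\[
\tilde m(t,s)=m(t,2s_*-s).
\]
This is a function of $T(t)+s$. It is independent of $m$ and algebraic in $t$. Construct $B$ again so that $\tilde m$ is meromorphic as well. The function $m$ is still symmetric, and it remains to show that $\tilde m$ is.

The form $dT=-(m_t/m_s)\,dt$ is closed and meromorphic on $B$. Near a collision curve, in the normalized local variable $t$ of Section 3, it is therefore $g(t)\,dt$. The identity $d\beta\wedge(dT-ds)=0$ says that $\beta_t+g\beta_s=0$. Since $\beta\sim\beta_0/(s-t)$, we get $g=1$ on the collision curve. As $t$ is not constant on that curve, $g\equiv1$. Now $d\tilde m\wedge(dT+ds)=0$ says that $\tilde m$ is a function of $b$ alone. So $\tilde m$ is symmetric.
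\end{proof}

The proof carries over to the original Gibbons--Tsarev system \cite{gt},
\begin{equation}\label{ben}
\pa_ip_j=\frac{\pa_iu}{p_i-p_j},\qquad
\pa_i\pa_ju=\frac{2\,\pa_iu\,\pa_ju}{(p_i-p_j)^2},\qquad i\ne j,
\end{equation}
which governs the reductions of the Benney chain.

\begin{theorem}\label{benney}
Consider a holomorphic solution of \eqref{ben} with $N\ge2$, distinct $p_i$ and all $\pa_iu\ne0$. If $p_1,p_2$ are algebraic in $\la_1$, then the fields $L_i=\pa_i+\pa_iu\,(p_i-p)^{-1}\pa_p$ have a nonconstant common first integral rational in $p$. All $p_i$ and $u$ are algebraic functions of its $N$ moving critical values.
\end{theorem}

\begin{proof}
Take $v=p$, $v_i=p_i$, $a=u$ and $K(v,v')=1/(v'-v)$. Each $L_i$ again has one simple pole on the sphere, so Lemma \ref{inv}, the normal form \eqref{nf} and Lemma \ref{bal} are unchanged. In Lemma \ref{loc} we use only the section $v=\infty$ and omit the statement on the moments. The automorphism in Step 4 is $p+O(1/p)$ at infinity, so it is again the identity. Proposition \ref{key} follows as before.

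Case (b) above used only that $K\ne0$ and that $\pa_1a_2/(a_1a_2)$ is a function of $v_1,v_2$. Both facts remain true. In Proposition \ref{hur}, the data at $p=0$ are replaced by the leading nonconstant term at $\infty$ and the coefficient of the next power of $p$. These are constant, and they determine $p$ up to finitely many choices. The coefficient after them determines $u$ up to an additive constant.
\end{proof}

We return to the dDym hierarchy. The two types of collision also show which reductions have rational speeds.

\begin{theorem}\label{rat}
Let $N\ge2$, and suppose that $V_1,V_2$, or $q_1,q_2$, are rational in $\la_1$ for each value of the other variables. Then $N=2$. Up to a change of Riemann invariants and constant rescalings of $p$ and $A_{-1}$, the reduction is one of the following two:
\begin{align}
q_1=-q_2&=\frac1{\la_1-\la_2},& A_{-1}&=(\la_1-\la_2)^2;\label{r1}\\
q_i&=\frac1{\la_i(\la_1+\la_2)},& A_{-1}&=\frac{(\la_1+\la_2)^2}{\la_1\la_2}.\label{r2}
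\end{align}
\end{theorem}

\begin{proof}
Work on a two-component slice. The ratio $q_1/q_2=v_1/v_2$ is meromorphic on $\PP\times\Delta$. So along a transverse curve its expansion contains only integer powers of $\tau$.

Suppose that there is a collision of type (II). By Step 4 of Lemma \ref{loc}, transport identifies the complements of $\Om'$ with one fixed disc. Glue this disc to the fibres of the model, including those over $\alpha=0$, which are smooth in this case. We obtain a holomorphic family of spheres. The points $p=0,\infty$ and the normalization of $p$ at $0$ are carried by the fixed disc. So $p$ extends to a coordinate on every fibre, and it is finite and nonzero at $\xi=0$. The critical points are $\xi=\pm\alpha^{1/2}$. Hence $q_1/q_2-1$ has order exactly $1/3$ in $\tau$, a contradiction.

So all collisions have type (I). Suppose that $y\not\equiv0$, and let $y\sim y_1\tau^k$ at a collision, where $k>-1/2$. The first equation of \eqref{sys} gives $\gamma\sim(k+1)y_1\tau^{k-1}$. The last then gives $k^2-1=5/4$, so $k=3/2$. Thus $y$ is holomorphic on $B$ and has a zero on every fibre, which is impossible. Therefore $y\equiv0$. By \eqref{nf}, $\sigma$ is then $w\mapsto-w$, which preserves $w^2$.

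This holds on every slice, so Lemma \ref{inv} gives a Lax function $f$ of degree two. It has only two critical points, so $N=2$. If $f(0)=f(\infty)$, we can normalize $f=A_{-1}p+A_0+1/p$, which gives \eqref{r1}. Otherwise we can normalize
\[
f=\frac{1+c_1p}{p(1+c_2p)},\qquad c_1=-\la_1\la_2,\quad c_2=-\tfrac14(\la_1+\la_2)^2 .
\]
Its critical values are $\la_1^2,\la_2^2$, its critical points are $2/(\la_i(\la_1+\la_2))$, and $A_{-1}$ is proportional to $c_2/c_1$. This gives \eqref{r2}.
\end{proof}

The reduction \eqref{r1} is the explicit example of \cite{ch}.

\section{The algebraic equations and their solutions}

In this section we impose the two constraints of \cite{ch}, which follow those of \cite{gt}. The $q_i$ and $a$ are invariant under a common translation of the $\la_j$, and $q_i$ and $a_i$ are homogeneous of degrees $-1/\ka$ and $-1$. In our notation Chang's $2N$ equations are
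\begin{align}
\sum_{j\ne i}(\la_j-\la_i)\frac{a_jq_i}{q_j-q_i}&=-\frac1\ka,\label{e1}\\
\sum_{j\ne i}(\la_j-\la_i)\frac{2a_jq_iq_j}{(q_j-q_i)^2}&=-1.\label{e2}
\end{align}
They are unchanged by a common rescaling of the $q_i$. As before, we require $a_i\ne0$ and distinct nonzero $q_i$.

\begin{theorem}\label{count}
Fix distinct $\la_1,\dots,\la_N$ and $\ka\in\C^*$. The system \eqref{e1}, \eqref{e2} is solvable only for $\ka\in\{1,\dots,N-1\}$. Its solutions then correspond bijectively to the rational functions $f$ such that
\begin{itemize}
\item $f$ has a pole of order $\ka$ at $0$ and a pole at $\infty$;
\item $f'$ has exactly $N$ zeros $q_1,\dots,q_N$ in $\C$, all simple, and $f(q_i)=\la_i$.
\end{itemize}
Here $a_i=1/(q_i^2f''(q_i))$. The possible pole types of $f$ correspond to the partitions of $N-\ka-1$. Up to rescaling of the $q_i$, the number of solutions is
\begin{equation}\label{num}
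N!\,\frac{\ka^\ka}{\ka!}\sum_{r\ge0}\frac{(N-r)^{r-1}}{r!}
\sum_{\substack{n_0,\dots,n_r\ge1\\ n_0+\dots+n_r=N-\ka-r}}\ \prod_{j=0}^r\frac{n_j^{n_j}}{n_j!}.
\end{equation}
\end{theorem}

\begin{proof}
Put
\[
P=\sum_j\frac{a_jp^2}{q_j-p},\qquad
Q=\frac p\ka+\sum_j\frac{\la_ja_jp^2}{q_j-p},\qquad
J=PQ'-QP'+P .
\]
The function $H_i=Q-\la_iP$ is regular at $q_i$, and $J=P(H_i'+1)-H_iP'$. So $J$ is regular at $q_i$ exactly when $H_i(q_i)=0$ and $2H_i'(q_i)=-1$. The first condition is \eqref{e1}. When it holds, $H_i'(q_i)=q_i(H_i/p)'(q_i)$, and the second condition is \eqref{e2}. Since $J$ is $O(p^2)$ at $0$ and $O(p)$ at $\infty$, the system is equivalent to $J=0$.

Given a solution, put $f=Q/P$. Then $f(q_i)=\la_i$, and $J=0$ says that
\begin{equation}\label{fp}
f'=-1/P .
\end{equation}
So the finite zeros of $f'$ are the $q_i$, they are simple, and $a_i$ is as stated. Since $P=O(p)$ at infinity, $f$ has a pole there. Since $P(0)=0$, it has a pole at $0$, say of order $k$. Then $Q=-f/f'=p/k+O(p^2)$, so $k=\ka$.

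Conversely, given $f$, the functions $-1/f'$ and $-f/f'$ have the partial fraction expansions $P$ and $Q$, and $J=0$.

Let $n_0$ be the order of the pole at $\infty$, and let $n_1,\dots,n_r$ be the orders of the poles in $\C^*$. Counting the zeros of $f'$ gives
\[
N=\ka+n_0+\sum_{j=1}^r(n_j+1).
\]
So a pole type is the same as a partition of $N-\ka-1$, with $n_0-1$ parts equal to $1$ and the parts $n_1+1,\dots,n_r+1$.

We now use Hurwitz's formula \cite{gj,hu}. Consider connected genus zero coverings of degree $d$ with labelled poles of orders $\mu_1,\dots,\mu_l$ and $N=d+l-2$ given simple branch points. Their number, weighted by automorphisms, is $N!\,d^{\,l-3}\prod_j\mu_j^{\mu_j}/\mu_j!$. In our case $l=r+2$ and $d=N-r$. An automorphism fixing $0$ and $\infty$ also fixes $q_1$, so it is trivial. Dividing by the $r!$ labellings of the poles in $\C^*$ and summing gives \eqref{num}.
\end{proof}

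For Benney reductions with simple poles, the analogue of \eqref{fp} is derived from the rational function in \cite{kk}. The proof above goes in the opposite direction.

Every solution in Theorem \ref{count} comes from a reduction satisfying the two constraints. Indeed, Proposition \ref{hur} deforms $f$ with its critical values as Riemann invariants. This deformation is preserved by $f\mapsto f+c$ and by $f(p)\mapsto cf(c^{1/\ka}p)$, since both operations keep the data (ii) fixed.

The Laurent polynomials of \cite{ch} are the case $r=0$. So Chang's question has the following answer: other solutions exist if and only if $N\ge\ka+3$. The first one occurs for $N=4$, $\ka=1$, and is
\[
f=A_{-1}p+A_0+\frac1p+\frac{c}{p-p_0}.
\]
For $\ka=1$ and $N=2,3,4,5$, formula \eqref{num} gives $1$, $4$, $51$, $736$ solutions. Of these, $1$, $4$, $27$, $256$ come from Laurent polynomials.

\section{Concluding remarks}

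For $N\ge2$, the algebraic solutions of the dDym compatibility conditions are exactly those given by rational Lax functions. The translation-invariant homogeneous ones are those in which $0$, $\infty$ and all frozen critical points are poles. Two questions are not settled here.
\begin{itemize}
\item Condition (c) of Theorem \ref{main} asks that one family of characteristic curves be algebraic in the space of moments. One may ask only that the closure $A_{N-1}(A_{-1},\dots,A_{N-2})$ be algebraic, as for several of the Benney closures in \cite{lm}. The characteristic curves can then be transcendental, and our argument does not apply.
\item Gibbons--Tsarev systems also exist on curves of higher genus, where Hurwitz spaces again give solutions \cite{kk,kr}. The models \eqref{model} are local, but the normal form \eqref{nf} uses genus zero. We do not know whether the analogue of Theorem \ref{main} holds there.
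\end{itemize}

\begin{thebibliography}{99}
\bibitem{an} A. Andreotti, Th\'eor\`emes de d\'ependance alg\'ebrique sur les espaces complexes pseudo-concaves, Bull. Soc. Math. France 91 (1963), 1--38.
\bibitem{al} A. Arsie, P. Lorenzoni, S. Perletti and K. van Gemst, Gibbons--Tsarev type systems and eventual identities, arXiv:2605.13505.
\bibitem{bm} F. Bogomolov and M. McQuillan, Rational curves on foliated varieties, in: Foliation Theory in Algebraic Geometry, Springer, 2016, 21--51.
\bibitem{bo} J.-B. Bost, Algebraic leaves of algebraic foliations over number fields, Publ. Math. IH\'ES 93 (2001), 161--221.
\bibitem{ch} J.-H. Chang, Hydrodynamic reductions of dispersionless Harry Dym hierarchy, arXiv:nlin/0502062.
\bibitem{cr} D. Crowdy, Genus-$N$ algebraic reductions of the Benney hierarchy within a Schottky model, J. Phys. A 38 (2005), 10917--10934.
\bibitem{du} B. Dubrovin, Geometry of 2D topological field theories, Lecture Notes in Math. 1620, Springer, 1996, 120--348.
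\bibitem{gh} \'E. Ghys, \`A propos d'un th\'eor\`eme de J.-P. Jouanolou concernant les feuilles ferm\'ees des feuilletages holomorphes, Rend. Circ. Mat. Palermo 49 (2000), 175--180.
\bibitem{gt} J. Gibbons and S. P. Tsarev, Reductions of the Benney equations, Phys. Lett. A 211 (1996), 19--24.
\bibitem{gt1} J. Gibbons and S. P. Tsarev, Conformal maps and reductions of the Benney equations, Phys. Lett. A 258 (1999), 263--271.
\bibitem{gj} I. P. Goulden and D. M. Jackson, Transitive factorisations into transpositions and holomorphic mappings on the sphere, Proc. Amer. Math. Soc. 125 (1997), 51--60.
\bibitem{hu} A. Hurwitz, Ueber Riemann'sche Fl\"achen mit gegebenen Verzweigungspunkten, Math. Ann. 39 (1891), 1--60.
\bibitem{jo} J.-P. Jouanolou, Hypersurfaces solutions d'une \'equation de Pfaff analytique, Math. Ann. 232 (1978), 239--245.
\bibitem{kk} A. Kokotov and D. Korotkin, A new hierarchy of integrable systems associated to Hurwitz spaces, arXiv:math-ph/0112051.
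\bibitem{kr} I. M. Krichever, The $\tau$-function of the universal Whitham hierarchy, matrix models and topological field theories, Comm. Pure Appl. Math. 47 (1994), 437--475.
\bibitem{lm} A. Lelito and O. I. Morozov, The Gibbons--Tsarev equation: symmetries, invariant solutions, and applications, arXiv:1602.02048.
\bibitem{ma} M. Ma\~nas, $S$-functions, reductions and hodograph solutions of the $r$th dispersionless modified KP and Dym hierarchies, J. Phys. A 37 (2004), 11191--11221.
\bibitem{pa} M. V. Pavlov, Integrability of the Gibbons--Tsarev system, arXiv:0711.4327.
\bibitem{pa1} M. V. Pavlov, Transformations of integrable hydrodynamic chains and their hydrodynamic reductions, arXiv:nlin/0604050.
\bibitem{ts} S. P. Tsarev, The geometry of Hamiltonian systems of hydrodynamic type. The generalized hodograph method, Math. USSR Izv. 37 (1991), 397--419.
\bibitem{yg} L. Yu and J. Gibbons, The initial value problem for reductions of the Benney equations, Inverse Problems 16 (2000), 605--618.
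\bibitem{za} V. E. Zakharov, Benney equations and quasiclassical approximation in the method of the inverse problem, Funct. Anal. Appl. 14 (1980), 89--98.
\end{thebibliography}

\end{document}
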